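\documentclass[envcountsame,envcountsect]{svmult}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}

\smartqed

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gal}{\mathop{\rm Gal}\nolimits}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}
\newcommand{\Kb}{\bar{K}}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\xb}{\bar{x}}
\newcommand{\yb}{\bar{y}}

\begin{document}

\title*{Conductor exponents of Picard curves via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{B\"orner, Bouw and Wewers proved that the conductor exponents of a
  Picard curve over $\QQ$ satisfy $f_3\geq 4$, $f_2\neq 1$, and
  $f_p\in\{0,2,4,6\}$ for $p\geq 5$. We give a short proof which uses no model
  of the curve, only the cup product and the automorphism of order $3$. It
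  also shows that $f_2$ is even. We then consider their refinement at $p=3$,
  which relates $f_3$ to the stable reduction. Of its three assertions we
  reprove one, and give a counterexample to the other two, together with
  corrected statements.}

\section{Introduction}
\label{sec:intro}

The conductor of a smooth projective curve $Y$ over $\QQ$ is the integer
\[
     N_Y=\prod_p p^{f_p}
\]
that is expected to appear in the functional equation of $L(Y,s)$. The exponent
$f_p$ measures the ramification at $p$ of the first $\ell$-adic cohomology
group of $Y$. Bouw and Wewers \cite{superell} showed how to read it off from
the stable reduction. In \cite{BBW}, B\"orner, Bouw and Wewers applied this
method to {\em Picard curves}, the curves of genus $3$ with an equation
\[
     Y:\; y^3=f(x), \qquad \text{$f$ separable of degree $4$},
\]
and obtained the following result.

\begin{theorem}\label{thm:intro}
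For every Picard curve $Y$ over $\QQ$ the following holds.
\begin{enumerate}[(a)]
\item The reduction of $Y$ at $3$ is bad, and $f_3\geq 4$.
\item $f_2\neq 1$.
\item $f_p\in\{0,2,4,6\}$ for all $p\geq 5$.
\end{enumerate}
\end{theorem}

Their proof lists five types of stable reduction for $p=3$ and five for
$p\neq 3$, and studies the quotient of each by the inertia group. For $p=3$
this requires the ramification jumps of Artin--Schreier covers. Bouw,
Koutsianas, Sijsling and Wewers later gave a second argument for bad reduction
at $3$, for nonspecial Picard curves, using plane models (\cite{BKSW},
\S~2.3). That argument does not bound $f_3$.

Here we prove Theorem \ref{thm:intro} by linear algebra. The idea at $p=3$ is
that some element $\tau$ of the inertia group anticommutes with the
endomorphism $\sqrt{-3}$ of the six-dimensional space $H^1$. Its eigenspaces
for $1$ and $-1$ therefore have the same dimension. This dimension cannot be
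$3$, because a symplectic map has determinant $1$. So the inertia invariants
have codimension at least $4$.

The complete proof consists of \S~\ref{sec:rep}, \S~\ref{sec:bound} and
\S~\ref{sec:tame}. Theorems \ref{thm:bound} and \ref{thm:tame} hold over all
the local fields for which the corresponding bounds are stated in \cite{BBW},
and Theorem \ref{thm:intro} is the case $K=\QQ_p^{\rm nr}$. In place of (b) we
obtain that $f_2$ is even.

Theorem 3.6 of \cite{BBW} supplements the bound $f_3\geq 4$ by three
assertions: that $f_3\leq 6$ forces semistable reduction over a tame extension,
and that $f_3=4$ and $f_3=5$ each force certain reduction types. We treat these
in \S~\ref{sec:stable} and \S~\ref{sec:examples}, which are not needed for
Theorem \ref{thm:intro}. We reprove the assertion on $f_3=4$. The other two are
false as stated: both fail for
\[
    y^3=27x^4+x^3-x^2+2
\]
(Example \ref{exa:main}). Theorem \ref{thm:refined} contains corrected
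versions.

Most ingredients are known. That inertia at $3$ inverts the automorphism of
order $3$ is the key observation of \cite{BBW} (Lemma 3.3); we apply it to
cohomology rather than to the special fiber. The decomposition of $H^1$ into
two eigenspaces is standard. So is the principle that endomorphisms force
divisibility of conductor exponents, see \cite{SerreTate} and
\cite{BrumerKramer}, Lemma 3.2.9. For curves $y^n=f(x)$ with $p\nmid n$ and $f$
split it appears in work of Lorenzo Garc\'{\i}a and Pacetti \cite{LGP}. The
choice of $\ell$ in \S~\ref{sec:tame} is Minkowski's classical device for
bounding finite matrix groups. Closest to our argument at $3$ is the work of
Fit\'e and Goodman \cite{FG}, continued in \cite{FP}, who attach a CM elliptic
curve to the determinant of one eigenspace. We need no global result of this
kind. We are not aware of an earlier derivation of the bound $f_3\geq 4$ from
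a determinant.

\section{The Galois representation}
\label{sec:rep}

\subsection{Setup and notation}
\label{sec:setup}

Let $K$ be a henselian discretely valued field of characteristic $0$ whose
residue field $k$ is algebraically closed of characteristic $p>0$. Then
$I:=\Gal(\Kb/K)$ is its own inertia group. The wild inertia group $P\subset I$
is a pro-$p$ group, and $I/P$ is procyclic. By Hensel's Lemma, $K$ contains all
roots of unity of order prime to $p$.

Fix a Picard curve $Y:\,y^3=f(x)$ over $K$ and a primitive third root of unity
$\zeta\in\Kb$. Let $\sigma$ be the automorphism $(x,y)\mapsto(x,\zeta y)$ of
$Y_{\Kb}$. For $\tau\in I$ we have
\begin{equation}\label{eq:conj}
  \tau\sigma\tau^{-1}=\sigma \ \text{ if $\tau(\zeta)=\zeta$}, \qquad
  \tau\sigma\tau^{-1}=\sigma^{-1} \ \text{ otherwise}.
\end{equation}

Let $\ell\neq p$ be a prime. All cohomology groups have coefficients in
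$\QQ_\ell$, and cohomology of curves is \'etale cohomology. Put
\[
      V:=H^1(Y_{\Kb}), \qquad \dim V=6.
\]
The cup product is a nondegenerate alternating form on $V$. It is preserved by
$\sigma$, and also by $I$, because the $\ell$-adic cyclotomic character of $K$
is trivial. Since $Y_{\Kb}/\langle\sigma\rangle=\PP^1$, we have
$V^\sigma=H^1(\PP^1)=0$. Hence
\begin{equation}\label{eq:sigma}
     \sigma^2+\sigma+1=0 \quad\text{on $V$.}
\end{equation}

\subsection{The conductor exponent}
\label{sec:cond}

Let $U$ be a continuous representation of $I$ over $\QQ_\ell$ of dimension $n$.
The group $I$ stabilizes a lattice in $U$, and the kernel of
$\GL_n(\ZZ_\ell)\to\GL_n(\FF_\ell)$ is a pro-$\ell$ group. Therefore
\begin{equation}\label{eq:finite}
   \text{the image of $P$ in $\GL(U)$ embeds into $\GL_n(\FF_\ell)$.}
\end{equation}
With $I^u\subset P$, $u>0$, the ramification groups in the upper numbering, one
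defines
\[
   \epsilon(U):=\dim U/U^I, \qquad
   \delta(U):=\int_0^\infty \dim\big(U/U^{I^u}\big)\,{\rm d}u.
\]
The Swan conductor $\delta(U)$ is a nonnegative integer, and it vanishes if and
only if $P$ acts trivially (\cite{SerreZeta}, \S~2.1; \cite{Katz}, Chapter 1).
By definition, the conductor exponent of $Y$ is
\[
     f_p=\epsilon(V)+\delta(V).
\]
Neither summand depends on $\ell$ (\cite{SGA7}, \S~4). If $Y$ has good
reduction, then $I$ acts trivially on $V$ and $f_p=0$. For a curve over $\QQ$,
the exponent $f_p$ is that of its base change to $K=\QQ_p^{\rm nr}$.

\section{The wild case: $p=3$}
\label{sec:wild}

Throughout this section $p=3$ and $\zeta\notin K$. The second condition holds
whenever $3$ has odd valuation in $K$, in particular if $K$ is absolutely
unramified. We fix $\tau\in I$ with $\tau(\zeta)\neq\zeta$.

\subsection{A lower bound for $f_3$}
\label{sec:bound}

\begin{lemma}\label{lem:key}
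Let $\sigma,\tau$ be automorphisms of a $\QQ_\ell$-vector space $U$ of
dimension $2n$ such that $\sigma^2+\sigma+1=0$ and
$\tau\sigma\tau^{-1}=\sigma^{-1}$.
\begin{enumerate}[(a)]
\item We have $\dim U^{\tau^2}=2\dim U^\tau$. In particular,
  $\dim U^\tau\leq n$.
\item If $n$ is odd and $\det\tau=1$, then $\dim U^\tau<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $s:=\sigma-\sigma^{-1}$ satisfies $s^2=-3$ and $\tau s=-s\tau$. So $s$
is invertible and interchanges $\ker(\tau-1)$ and $\ker(\tau+1)$. The direct
sum of these two spaces is $U^{\tau^2}$, which proves (a). If both have
dimension $n$, then $\det\tau=(-1)^n$. This proves (b).
\qed
\end{proof}

\begin{theorem}\label{thm:bound}
We have $f_3\geq\epsilon(V)\geq 4$. In particular, $Y$ has bad reduction.
\end{theorem}

\begin{proof}
Since $\tau$ preserves a symplectic form on $V$, it has determinant $1$. By
\eqref{eq:conj} and \eqref{eq:sigma}, Lemma \ref{lem:key}.(b) applies with
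$n=3$. It gives $\dim V^I\leq\dim V^\tau\leq 2$.
\qed
\end{proof}

This proves Theorem \ref{thm:intro}.(a). The same argument gives $f_3\geq g+1$
for every curve $y^3=f(x)$ of odd genus $g$.

\subsection{The stable model}
\label{sec:stable}

We now relate $f_3$ to the reduction type, using the following general facts
(\cite{DM}; \cite{superell}, \S~2). There is a finite Galois extension $L/K$,
with $\zeta\in L$, over which $Y$ has a stable model. Both $\sigma$ and
$\Gal(L/K)$ act $k$-linearly on its special fiber $\Yb$. Write
$I_L:=\Gal(\Kb/L)$, let $\Delta$ be the dual graph of $\Yb$, and let $C$ run
through the normalized components of $\Yb$. Then there is an exact sequence
\begin{equation}\label{eq:seq}
   0\to H^1(\Delta)\to V^{I_L}\to\bigoplus_C H^1(C)\to 0,
\end{equation}
equivariant for $\sigma$ and $I$, and $\dim H^1(\Delta)+\sum_C g(C)=3$.

Moreover, $Y$ has semistable reduction over a finite extension $M/K$ if and
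only if $I_M$ acts unipotently on $V$ (\cite{DM}, Theorem 2.4; \cite{SGA7},
\S~3). We call $Y$ {\em tame} if $M/K$ can be chosen tamely ramified. This is
equivalent to $\delta(V)=0$. Indeed, if $P$ acts trivially, we may take
$I_M=I_LP$. Conversely, if $P$ acts unipotently, it acts trivially by
\eqref{eq:finite}.

The following list is Theorem 3.2 of \cite{BBW}. To be self-contained we
include a proof, which is a shortened form of the one given there.

\begin{proposition}\label{prop:types}
The components of $\Yb$ are smooth and $\sigma$-stable, and $\Yb$ is of one of
the following types.
\begin{enumerate}[(a)]
\item A smooth curve.
\item Two curves of genus $2$ and $1$, joined at one point.
\item Three disjoint curves of genus $1$, each joined at one point to the same
  rational curve.
\item Two curves of genus $1$ and $0$, joined at three points.
\item Two rational curves joined at three points, and a curve of genus $1$
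  joined to one of them at one point.
\end{enumerate}
In (d) and (e) the three points form a $\sigma$-orbit. The only component on
which $\sigma$ is the identity is the rational one in (c).
\end{proposition}

\begin{proof}
By \eqref{eq:sigma}, $\sigma$ has no invariants in the outer terms of
\eqref{eq:seq}. On the right, this says that every component of positive genus
is $\sigma$-stable, with rational quotient. On the left, it says that
$T:=\Delta/\langle\sigma\rangle$ is a tree. (Having odd order, $\sigma$
reverses no edge.) In particular no edge of $\Delta$ joins a vertex to itself,
so the components are smooth.

Let $m$ and $n$ be the numbers of orbits of length $3$ on the edges and on the
vertices of $\Delta$. Comparing the Euler characteristics of $\Delta$ and $T$
gives $\dim H^1(\Delta)=2(m-n)$. Suppose that $n>0$. A vertex moved by $\sigma$
is rational, so by stability it lies on at least three edges. These are moved
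as well and have distinct images in $T$. At most $n-1$ edges of $T$ join two of
the $n$ vertices in question. Hence $m\geq 3n-(n-1)$ and
$\dim H^1(\Delta)\geq 4$, which is impossible. So $n=0$ and $m\leq 1$.

If $m=1$, then $\Delta$ is a tree with one edge tripled, and the genera add up
to $1$. By stability, a leaf of $T$ which is not on the triple edge has
positive genus. So there is at most one such leaf, and again by stability it
is adjacent to an end of the triple edge. This gives (d) or (e).

If $m=0$, then $\Delta$ is a tree, the genera add up to $3$, and $\sigma$ fixes
every node. Stability leaves (a), (b), (c), and a chain of three curves of
genus $1$. Suppose that $\sigma$ acts nontrivially on $C$, with $r$ fixed
points. These are wildly ramified over $C/\langle\sigma\rangle\cong\PP^1$, so
the Riemann--Hurwitz formula gives $r\neq 0$ and $2g(C)-2\geq -6+4r$. Thus
\begin{equation}\label{eq:fixed}
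      1\leq r\leq 1+g(C)/2.
\end{equation}
This excludes the chain, whose middle component has $r\geq 2$. It also shows
that $\sigma$ is the identity on the rational component in (c).
\qed
\end{proof}

\begin{theorem}\label{thm:refined}
We have $\epsilon(V)=6$ for Type (a), $\epsilon(V)\in\{4,6\}$ for Types (b) and
(c), and $\epsilon(V)\in\{5,6\}$ for Types (d) and (e). Consequently:
\begin{enumerate}[(i)]
\item If $f_3=4$, then $Y$ is tame and $\Yb$ is of Type (b) or (c).
\item If $f_3=5$, then either $Y$ is tame and $\Yb$ is of Type (d) or (e), or
  $\delta(V)=1$ and $\Yb$ is of Type (b) or (c).
\item If $Y$ has potentially good reduction, then $f_3\geq 6$, with equality if
  and only if $Y$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
For Types (d) and (e), both outer terms of \eqref{eq:seq} have dimension $2$.
The right one is the cohomology of a curve of genus $1$, so $\tau$ has
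determinant $1$ on it. By Lemma \ref{lem:key} with $n=1$, the $\tau$-invariants
have dimension at most $1$ on the left and vanish on the right. Hence
$\dim V^I\leq 1$.

For Types (a), (b) and (c), the sequence \eqref{eq:seq} shows that $V^{I_L}=V$.
So $I$ acts through a finite group, and the cup product remains nondegenerate
on $V^I$. Therefore $\dim V^I$ is even, and it is $0$ or $2$ by Theorem
\ref{thm:bound}.

Finally, suppose that $\Yb$ is smooth and $\dim V^I=2$. Lemma \ref{lem:key}
gives $\dim V^\tau=2$ and $\dim V^{\tau^2}=4$. Thus
$\Yb\to\Yb/\langle\tau^2\rangle$ is a Galois cover of a curve of genus $2$ by a
curve of genus $3$. By the Riemann--Hurwitz formula it is unramified. But
$\sigma$ has one or two fixed points on $\Yb$ by \eqref{eq:fixed}. They are
permuted by $\tau$, hence fixed by $\tau^2$, a contradiction.

Statements (i)--(iii) now follow from $f_3=\epsilon(V)+\delta(V)$.
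\qed
\end{proof}

\subsection{Examples}
\label{sec:examples}

The next two curves show that Theorem \ref{thm:bound} is sharp, and that the
second alternative in Theorem \ref{thm:refined}.(ii) occurs. The method of
computation is that of \cite{BBW}, \S~3.3.

\begin{example}\label{exa:main}
Let $K=\QQ_3^{\rm nr}$, $a\in\{1,2\}$, and
\[
      Y:\; y^3=f(x)=27x^4+x^3-x^2+a.
\]
Modulo $3$ the polynomial $f$ is a separable cubic. So $f$ has three distinct
integral roots and one nonintegral root, and $Y$ is a Picard curve. We claim
that $\Yb$ is of Type (b), that $\epsilon(V)=4$, and that $\delta(V)=a-1$.
Thus $f_3=4$ for $a=1$ and $f_3=5$ for $a=2$.

Choose $\pi,\theta\in\Kb$ with $\pi^4=-3$ and $\theta^3=a$, taking $\theta=1$
if $a=1$. We may assume that $\pi,\theta\in L$. Put $\lambda:=\pi^2$. Then
$\lambda^2=-3$ and
\[
   (1+\lambda z)^3=1+\lambda^3A(z), \qquad A(z):=z^3-\lambda z^2-z.
\]
The two substitutions
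\[
   x=-\lambda^{-3}x_1,\quad y=x\,(1+\lambda y_1)
   \qquad\text{and}\qquad
   x=\pi^3x_2,\quad y=\theta\,(1+\lambda y_2)
\]
turn the equation of $Y$ into
\[
   A(y_1)=x_1+x_1^{-1}+27a\,x_1^{-3}
   \qquad\text{and}\qquad
   a\,A(y_2)=-x_2^2+\pi^3x_2^3+27\pi^6x_2^4.
\]
These reduce to the Artin--Schreier curves
\[
   C_1:\;\yb_1^3-\yb_1=\xb_1+\xb_1^{-1}, \qquad
   C_2:\;\yb_2^3-\yb_2=-\xb_2^2/a,
\]
of genus $2$ and $1$. So the Gauss valuation of $L(x_i)$ has a unique extension
to the function field of $Y_L$, with residue field $k(C_i)$. It follows that
$C_i$ is, up to normalization, a component of some regular model of $Y_L$
dominating the stable model. Such a model arises from the stable model by
resolving double points and blowing up closed points, which adds only rational
curves. Hence $C_1$ and $C_2$ are components of $\Yb$. So $\Yb$ is of Type (b),
and $V=H^1(C_1)\oplus H^1(C_2)$.

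The functions $x_1,y_1$ are defined over $K(\lambda)=K(\zeta)$. Hence $I$ acts
on $C_1$ through its quotient of order $2$, which is generated by $\tau$. Lemma
\ref{lem:key}.(a) gives $\dim H^1(C_1)^I=2$. With Theorem \ref{thm:bound} we
get $\epsilon(V)=4$.

An element of $P$ fixes $\pi$, and therefore $x_1$, $y_1$ and $x_2$. If it
fixes $\theta$, it acts trivially on $V$. In particular, $\delta(V)=0$ for
$a=1$. Now let $a=2$. An element of $P$ which moves $\theta$ multiplies
$1+\lambda y_2$ by $\zeta^{\pm1}$. It thus acts on $C_2$ as $\sigma$ or
$\sigma^{-1}$, and its fixed space in $V$ is $H^1(C_1)$. So for $u>0$ the
codimension of $V^{I^u}$ is $2$ if $I^u$ moves $\theta$, and $0$ otherwise. The
same holds for the permutation representation $R$ of $I$ on the cube roots of
$2$. Hence $\delta(V)=\delta(R)$.

The element $\theta+1$ is a root of the Eisenstein polynomial
$t^3-3t^2+3t-3$, whose discriminant is $-2^2\cdot 3^3$. Therefore
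$\epsilon(R)=2$, and the conductor-discriminant formula (\cite{SerreCL},
Chapter VI) gives $\epsilon(R)+\delta(R)=3$. We conclude that $\delta(V)=1$.
\end{example}

\begin{remark}\label{rem:wild}
Theorem 3.6.(b) and Corollary 3.7 of \cite{BBW} are contained in Theorem
\ref{thm:refined}. Theorem 3.6.(a) of \cite{BBW} states that $Y$ is tame if
$f_3\leq 6$, and Theorem 3.6.(c) states that $\Yb$ is of Type (d) or (e) if
$f_3=5$. The curve with $a=2$ contradicts both. The proof in \cite{BBW}
determines the possible values of $\epsilon(V)$ correctly, but they do not
exclude $\epsilon(V)=4$, $\delta(V)=1$.
\end{remark}

\section{The tame case: $p\neq 3$}
\label{sec:tame}

This section depends only on \S~\ref{sec:rep}.

\begin{theorem}\label{thm:tame}
Let $K$ be as in \S~\ref{sec:setup}, with $p\neq 3$, and let $Y$ be a Picard
curve over $K$.
\begin{enumerate}[(a)]
\item The conductor exponent $f_p$ is even.
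\item If $p\geq 5$, then $f_p\in\{0,2,4,6\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Dirichlet's theorem we may choose $\ell\equiv 1\pmod 3$ to be a primitive
root modulo $p$. Then $\QQ_\ell$ contains a primitive third root of unity
$\omega$. By \eqref{eq:sigma} we have $V=W\oplus W'$, where $W$ and $W'$ are
the eigenspaces of $\sigma$ for $\omega$ and $\omega^{-1}$. Both are isotropic,
because $\sigma$ preserves the cup product and $\omega^{2}\neq 1$. Both are
$I$-stable by \eqref{eq:conj}, because $\zeta\in K$. Hence $W$ and $W'$ are
dual representations of $I$, of dimension $3$.

Dual representations of a finite group have dual spaces of invariants. By
\eqref{eq:finite} it follows that $\delta(W)=\delta(W')$, and that $W^P$ and
$(W')^P$ are dual representations of $I/P$. This group is procyclic, and the
fixed spaces of a matrix and of its inverse transpose have the same dimension.
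So $\epsilon(W)=\epsilon(W')$ as well. We obtain
\[
      f_p=2\big(\epsilon(W)+\delta(W)\big),
\]
which proves (a).

If $p\geq 5$, then $\ell$ has order $p-1\geq 4$ modulo $p$. So $p$ does not
divide
\[
    |\GL_3(\FF_\ell)|=\ell^3(\ell-1)(\ell^2-1)(\ell^3-1).
\]
By \eqref{eq:finite} the pro-$p$ group $P$ acts trivially on $W$. Therefore
$f_p=2\epsilon(W)\leq 6$.
\qed
\end{proof}

This proves Parts (b) and (c) of Theorem \ref{thm:intro}.

\begin{remark}
\begin{enumerate}[(a)]
\item Remark 4.5.(b) of \cite{BBW} says that $f_2$ can be odd, on the basis of
  the machine computation $f_2=19$ in Example 5.5 of that paper. By Theorem
  \ref{thm:tame}.(a), this value cannot be correct.
\item For a Picard curve over $\QQ$ we have shown that $N_Y=3^{f_3}M^2$ with
  $f_3\geq 4$ and $M$ prime to $3$. In \cite{BBW}, \S~5, it is asked whether
  any curve other than $y^3=x^4-1$ has $N_Y\leq 2^63^6$. Such a curve must have
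  $M\leq 23$.
\end{enumerate}
\end{remark}

\end{document}
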